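\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\bo}{\bar\omega}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf A Short Proof of the Euler Limit of the Boltzmann Equation for Riemann Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Wang, Wang and Yang proved that a small Riemann solution of the compressible Euler equations, made of a rarefaction wave, a contact discontinuity and a shock, is a limit of solutions of the hard sphere Boltzmann equation. Their error is $O(\eps^{1/5}|\ln\eps|)$ away from the jumps and the initial time, where $\eps$ is the Knudsen number. We give a short proof, with error $O(\eps^\gamma)$ for every $\gamma<1/2$. The approximate solution superposes the exact shock profile and a Hilbert expansion whose correctors vanish on the side of the shock. Its residual is microscopic and of arbitrarily high order, so one linear energy identity and a contraction argument suffice.\\[3mm]
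\noindent{\it Mathematics Subject Classification:} 35Q20, 76P05, 35L67, 82C40.

\noindent{\it Key words and phrases:} Boltzmann equation, Euler limit, Riemann solution, Hilbert expansion, shock profile
\end{abstract}

\tableofcontents

\section{Introduction}

A rarefied gas with slab symmetry is governed by the Boltzmann equation
\begin{equation}\label{B}
f_t+\xi_1f_x=\frac1\eps Q(f,f)
\end{equation}
for the distribution $f(t,x,\xi)$ of particles with position $x\in\R$ and velocity $\xi\in\R^3$. Hilbert's expansion predicts that, for small Knudsen number $\eps$, $f$ is close to a Maxwellian whose parameters solve the compressible Euler equations. The expansion requires a smooth Euler flow, and the Riemann problem is the basic test of the prediction for discontinuous flows.

The elementary waves were first treated one at a time: shocks by Yu \cite{Yu}, rarefaction waves by Xin and Zeng \cite{XZ}, and contact discontinuities by Huang, Wang and Yang \cite{HWY1}. The superposition of all three is the theorem of Huang, Wang, Wang and Yang \cite{HWWY}. Their proof uses a viscous contact wave with kinetic corrections and two auxiliary hyperbolic waves, one of which crosses the shock layer. It is closed by nonlinear energy estimates for the fluid and non-fluid components and their derivatives up to second order. Our aim is to prove this theorem by a much shorter argument, which also improves the rate.

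The argument rests on three observations. First, the theorem asks for one family of solutions on $t\ge h>0$, and for no estimate near the contact discontinuity. We may therefore replace the contact by a smooth flow with constant pressure and velocity. Once the corners of the rarefaction wave are rounded, the two waves form an exact smooth Euler flow with gradient bounded uniformly in $\eps$. This flow has a Hilbert expansion of any order.

Second, in one space dimension the correctors of the expansion can be computed from right to left, so that they vanish identically near the shock. The shock profile can then be added with no matching and no correction of its position. In Eulerian coordinates the transport operator is linear, so the residual of the sum carries no mass, momentum or energy.

Third, the residual is so small that a linear estimate which loses a power of $\eps$ is enough. This estimate follows from one identity and two facts about $5\times5$ matrices at a single constant state. Derivatives need no energy estimates of their own.

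From the literature we take the classical bounds \eqref{Q} and \eqref{L} on the collision operator, the elementary theory of the Riemann problem \cite{Sm}, and the steady shock profile (Lemma \ref{shock}). No stability theorem is quoted.

\medskip
Here is the setting. The collision operator is that of hard spheres,
$$
Q(f,g)=\frac12\int_{\R^3}\int_{\mathbf S^2}\big(f'g'_*+f'_*g'-fg_*-f_*g\big)\,[(\xi-\xi_*)\cdot\Omega]_+\,d\Omega\,d\xi_*,
$$
where primes and stars indicate evaluation at $\xi_*$, $\xi'=\xi-[(\xi-\xi_*)\cdot\Omega]\Omega$ and $\xi'_*=\xi+\xi_*-\xi'$. The Maxwellian with density $\rho=1/v$, velocity $u$, temperature $\theta$ and pressure $p=\frac23\rho\theta$ is
$$
\M_{[v,u,\theta]}=\rho\,(4\pi\theta/3)^{-3/2}\exp\big(-3|\xi-u|^2/(4\theta)\big).
$$
Fix a global Maxwellian $\M_\star=\M_{[v_\star,u_\star,\theta_\star]}$, with density $\rho_\star$, and set
$$
\langle f,g\rangle=\int\frac{fg}{\M_\star}d\xi,\qquad |g|_0^2=\langle g,g\rangle,\qquad |g|_\pm^2=\langle(1+|\xi|)^{\pm1}g,g\rangle.
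$$
The corresponding Hilbert spaces are $H_+\subset H_0\subset H_-$. Multiplication by $\xi_1$ is bounded from $H_+$ to $H_-$.

Let $\varphi=(\varphi_0,\dots,\varphi_4)$ be a basis of ${\rm span}\{1,\xi_1,\xi_2,\xi_3,|\xi|^2\}$, orthonormal in $L^2(\M_\star d\xi)$. For $g\in H_-$ and $z\in\R^5$ put
$$
\Pi g=\int\varphi g\,d\xi,\qquad Jg=\int\xi_1\varphi g\,d\xi,\qquad \Pi^*z=(z\cdot\varphi)\M_\star,\qquad \bP_1=I-\Pi^*\Pi .
$$
We call $g$ microscopic if $\Pi g=0$. The function $Q(f,g)$ is always microscopic, and by \cite{GPS},
\begin{equation}\label{Q}
|Q(f,g)|_-\le C\big(|f|_+|g|_0+|f|_0|g|_+\big).
\end{equation}
By \cite{Grad}, the operator $\bL_\star=2Q(\M_\star,\cdot)$ is symmetric, it equals $-\nu+\mathcal K$ with $\nu(\xi)$ comparable to $1+|\xi|$ and $\mathcal K$ bounded on $H_0$, and
\begin{equation}\label{L}
\langle\bL_\star g,g\rangle\le-c|\bP_1g|_+^2 .
\end{equation}

For $U\in\R^5$ near $U_\star=\Pi\M_\star$, let $\M(U)$ be the Maxwellian with $\Pi\M(U)=U$. It is a smooth function of $U$ with values in $H_+$. Put $\bL_U=2Q(\M(U),\cdot)$. By \eqref{Q}, \eqref{L} and the Lax--Milgram lemma, $\bL_\star$ is an isomorphism between the microscopic subspaces of $H_+$ and $H_-$. The same is then true of $\bL_U$, and the inverse $\bL_U^{-1}$ is smooth in $U$. Since $\bL_U\M'(U)=0$ and $\Pi\M'(U)=I$, we have the macro-micro decomposition
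\begin{equation}\label{mm}
g=\M'(U)\Pi g+\bL_U^{-1}\bL_Ug,\qquad g\in H_+.
\end{equation}

In this notation the Euler equations and their Jacobian matrix are
\begin{equation}\label{E}
U_t+\big(J\M(U)\big)_x=0,\qquad A(U)=J\M'(U).
\end{equation}
Since $\ln\M(U)$ is a linear combination of the $\varphi_i$,
$$
\M'(U)z=\big(S_0(U)z\cdot\varphi\big)\M(U),\qquad S_0(U)=\Big(\int\varphi\otimes\varphi\,\M(U)\,d\xi\Big)^{-1}.
$$
Hence $S_0$ and $S_0A$ are symmetric, $S_0(U_\star)=I$, and $\M'(U_\star)=\Pi^*$. In particular $A$ is diagonalizable. Its eigenvalues are $\lambda_2=u_1$, which is triple, and $\lambda_{1,3}=u_1\mp\sqrt{10\theta}/3$, which are simple and genuinely nonlinear. We write $A_\star=A(U_\star)$ and $\lambda_\star=\lambda_3(U_\star)$, and define $r\in\R^5$ by
\begin{equation}\label{r}
A_\star r=\lambda_\star r,\qquad \nabla\lambda_3(U_\star)\cdot r=1.
\end{equation}

Following \cite{HWWY}, we state the result in the Lagrangian coordinate $m$, defined up to a constant by $dm=\rho\,dx-\rho u_1dt$. Here $\rho=1/v$ and $u$ are the density and velocity of $f$. Equation \eqref{B} becomes
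\begin{equation}\label{BL}
f_t+\frac{\xi_1-u_1}{v}f_m=\frac1\eps Q(f,f).
\end{equation}
Let $(\wt v,\wt u,\wt\theta)(t,m)$ be the Riemann solution of the Lagrangian Euler equations with data $(v_\pm,u_\pm,\theta_\pm)$ for $\pm m>0$, where $u_\pm=(u_{1\pm},0,0)$. We suppose that it consists of a 1-rarefaction wave, a contact discontinuity at $m=0$ and a 3-shock at $m=s_3t$. Put
$$
\Sigma_{h,T}=\{(t,m):\ h\le t\le T,\ |m|\ge h,\ |m-s_3t|\ge h\}.
$$

\begin{theorem}\label{main}
For each global Maxwellian $\M_\star$ there is $\delta_0>0$ with the following property. Let $(\wt v,\wt u,\wt\theta)$ be a Riemann solution as above whose end states lie within $\delta_0$ of $(v_\star,u_\star,\theta_\star)$. Let $0<\gamma<\frac12$ and $0<h<T$. Then for $0<\eps\le\eps_0$, equation \eqref{BL} has a smooth solution $f^{\eps,h}$ on $h\le t\le T$ such that
\begin{equation}\label{rate}
\sup_{(t,m)\in\Sigma_{h,T}}\bigg\|\frac{f^{\eps,h}-\M_{[\wt v,\wt u,\wt\theta]}}{\sqrt{\M_\star}}\bigg\|_{L^2_\xi(\R^3)}\le C_{h,T}\,\eps^\gamma .
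\end{equation}
The positive constants $\eps_0$ and $C_{h,T}$ depend only on $\M_\star,\gamma,h,T$. In particular, the norm in \eqref{rate} tends to zero almost everywhere in $\R^+\times\R$ if first $\eps\to0$ and then $h\to0$, $T\to\infty$.
\end{theorem}

\begin{remark}
Take $\gamma=\frac15$, and for $\M_\star$ the Maxwellian of the right end state or one close to it. This gives Theorem 1.1 of \cite{HWWY} without the logarithm. Our solutions are $C^\infty$ in time and space with values in $L^1((1+|\xi|)^kd\xi)$ for every $k$, and all their space derivatives are continuous with values in $H_0$. As in \cite{HWWY}, the data at $t=h$ are chosen by the construction, and nothing is asserted about the sign of $f$.
\end{remark}

\begin{remark}
The contact layer of $f^{\eps,h}$ has width proportional to $h$, but the family can be made independent of $h$, $T$ and $\gamma$. Indeed, for $k\ge3$ the theorem gives solutions with error at most $\eps^{1/2-1/k}$ on $\Sigma_{1/k,k}$ for $\eps\le\eps_k$, where we may take $\eps_k\downarrow0$. Use them for $\eps_{k+1}<\eps\le\eps_k$. The resulting family satisfies \eqref{rate} for all $\gamma,h,T$ once $\eps$ is small. It therefore converges as $\eps\to0$ at every point with $t>0$ off the two jumps.
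\end{remark}

\begin{remark}
Unlike the proof in \cite{HWWY}, ours does not describe a viscous contact layer of width $\sqrt\eps$. It also uses that the pattern in the theorem has only one shock, and we make no claim for two shocks.
\end{remark}

Let us place the method among earlier works. For smooth Euler flows the limit goes back to Nishida \cite{Ni} and Caflisch \cite{Ca}, and we follow Caflisch in truncating the Hilbert expansion and solving for a remainder. Wang, Wang and Zhou \cite{WWZ} applied this scheme to a smoothed rarefaction wave. The smoothing by the Burgers equation comes from \cite{MN,Xin}. For shocks, Goodman and Xin \cite{GX} and Yu \cite{Yu} combined accurate approximate solutions, built by matched expansions, with a stability estimate. Rarefaction waves together with a contact were treated in \cite{HWY2}.

More recently, the method of $a$-contraction with shifts was applied to the full pattern by Wang and Yu \cite{WY}, for large time stability, and by Choe, Kang and Kim \cite{CKK}. The latter prove the Euler limit in space-time $L^2$ for well-prepared data at $t=0$, also for two shocks. That is a different statement from Theorem \ref{main}. Its proof uses viscous contact waves, dynamical shifts and higher order nonlinear estimates.

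Several of our tools are borrowed. Prescribing some characteristic components at $t=h$ and the others at $t=T$ is a device of \cite{HWWY}; we use it at every order to keep the correctors away from the shock. The weighted anti-derivative estimate is due to Goodman \cite{Go}, and Liu and Yu \cite{LY1} brought anti-derivatives and the macro-micro decomposition to Boltzmann shocks. The compensating matrix is that of Shizuta and Kawashima \cite{SK}. M\'etivier and Zumbrun \cite{MZ} used such a compensator, with one global Maxwellian weight, for the steady problem.

Section 2 builds the approximate solution. Section 3 derives Theorem \ref{main} from a linear estimate, which is proved in the Appendix.

\medskip
\noindent\textbf{Notations:} The constants $c,C$, and those implied by $O(\cdot)$, depend only on $\M_\star$. The constants $C_{h,T}$ may also depend on $\gamma,h,T$. In bounds on derivatives or on terms of the expansion, all of them may depend on the order. We first choose $\delta_0$ small, depending only on $\M_\star$, and then $\eps$ small. The symbols $\|\cdot\|$, $\|\cdot\|_0$, $\|\cdot\|_\pm$ denote the $L^2(\R;dy)$ norms of functions with values in $\R^5$, $H_0$, $H_\pm$.

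\section{Approximate Wave Patterns}

We work in Eulerian coordinates. Let $\wt U(t,x)$ be the Riemann solution of \eqref{E}, and let $U_-,U_1,U_2,U_+$ be its constant states from left to right. They lie within $C\delta_0$ of $U_\star$. The contact is at $x=u_ct$ and the shock is at $x=st$, with $s=\lambda_\star+O(\delta_0)$.

A Galilean transformation does not affect the theorem. We may thus assume that the eigenvalues of $A_\star$ are $-6a,-2a,2a$, where $4a$ is the sound speed. For all states that occur below,
\begin{equation}\label{speeds}
\lambda_1\le-5a,\qquad -3a\le\lambda_2\le-a,\qquad \lambda_3\ge a,\qquad s\ge a.
\end{equation}
So the line $x=0$ separates the shock from the other two waves. Set
$$
\sigma=\eps^\gamma,\qquad \ell=h\min\{a/2,\ 1/(8\rho_\star)\},
$$
and assume $\sigma\le\min\{\ell,1\}$. Let $\chi\ge0$ be smooth, even, supported in $[-1,1]$ and of integral one, and put $\chi_\sigma(x)=\sigma^{-1}\chi(x/\sigma)$.

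Let $z$ be a smooth function on $[h,T]\times\R$, depending on $\eps$, with values in a Banach space. We write $z\in\cS^k$ if $z$ is supported in $-C_{h,T}\le x\le0$ and
$$
|\partial_{t,x}^\alpha z|\le C_{h,T}\,\sigma^{-k-|\alpha|}\qquad\text{for every }\alpha.
$$
A derivative raises the index $k$ by one, and indices add under bounded bilinear maps. We write $\cS^k(H_\pm)$ to indicate the space of values.

\subsection{Rarefaction Wave}

Let $\mathcal R(w)$ be the 1-rarefaction curve through $U_1$, parametrized by $w=\lambda_1$. The centered wave from $U_-$ to $U_1$ is $\mathcal R(w^r)$, where
$$
w^r(t,x)=\min\big\{\max\{x/t,\lambda_1(U_-)\},\lambda_1(U_1)\big\}.
$$
Let $w$ solve $w_t+ww_x=0$ for $t\ge h$, with the nondecreasing data $w_h=w^r(h,\cdot)*\chi_\sigma$. Then $U^R=\mathcal R(w)$ is a smooth solution of \eqref{E}.

\begin{lemma}\label{rare}
We have $|U^R-\mathcal R(w^r)|\le C\sigma/h$, and the two functions agree at distance more than $\sigma$ from the fan. Moreover $U^R_t,U^R_x\in\cS^0$.
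\end{lemma}

\begin{proof}
The inequalities $w^r(t,x-\sigma)\le w(t,x)\le w^r(t,x+\sigma)$ hold at $t=h$, and hence for $t\ge h$ by the comparison principle. This proves the first sentence. Along characteristics,
$$
w_x=\frac{w_h'(x_0)}{1+(t-h)w_h'(x_0)},\qquad x_0=x-(t-h)w,\qquad w_t=-ww_x .
$$
Here $w_h'\ge0$ and $|w_h^{(1+j)}|\le Ch^{-1}\sigma^{-j}$ for $j\ge0$. The chain rule and induction give $|\partial^\alpha w|\le C_{h,T}\sigma^{1-|\alpha|}$ for $|\alpha|\ge1$.
\end{proof}

\subsection{Contact Wave}

Let $U^{cd}$ be the step from $U_1$ to $U_2$ at $x=u_ct$, and let $U^{CD}=U^{cd}*\chi_\ell$, the convolution being in $x$. States with a given velocity and pressure lie on a straight line in the conserved variables. Hence $U^{CD}$ has constant velocity and pressure, and it solves \eqref{E} exactly. The difference $U^{CD}-U^{cd}$ is supported in the layer $|x-u_ct|\le\ell$. Its integral in $x$ is zero because $\chi$ is even.

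By \eqref{speeds}, this layer lies in $x<0$ and to the right of the support of $U^R_x$. Therefore
$$
U^E=U^R+U^{CD}-U_1
$$
is a smooth solution of \eqref{E}, and
\begin{equation}\label{UE}
|U^E-U_\star|\le C\delta_0,\qquad U^E_t,\,U^E_x\in\cS^0,\qquad U^E=U_2\ \text{ for }x\ge0.
\end{equation}
Multiplication by a smooth function of $U^E$ preserves each class $\cS^k$.

\subsection{Hyperbolic Waves}

The linearized Euler equations can be solved without sending any wave toward the shock.

\begin{lemma}\label{side}
For each $\R^5$-valued $b\in\cS^k$ there is $z\in\cS^k$ with $z_t+(A(U^E)z)_x=b$.
\end{lemma}

\begin{proof}
The eigenvalues of $A(U)$ have constant multiplicities, so there is a smooth basis of eigenvectors near $U_\star$. In this basis, keeping the names $z$ and $b$, the system reads
$$
(\partial_t+\mu_i\partial_x)z_i=(\Gamma z+b)_i,\qquad i=1,\dots,5.
$$
Here $|\mu_i|\ge a$, and the matrix $\Gamma$ and the first derivatives of $\mu_i$ belong to $\cS^0$.

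For smooth $\phi$ with compact support in $[h,T]\times\R$, define $\cI\phi$ by $(\partial_t+\mu_i\partial_x)(\cI\phi)_i=\phi_i$ and
$$
(\cI\phi)_i|_{t=h}=0\ \text{ if }\mu_i<0,\qquad (\cI\phi)_i|_{t=T}=0\ \text{ if }\mu_i>0.
$$
In both cases $(\cI\phi)_i(t,x)$ is, up to sign, the integral of $\phi_i$ over a characteristic arc whose points $(t',x')$ satisfy $x'\ge x+a|t'-t|$. So $\cI$ does not enlarge the support to the right, it enlarges it by at most $CT$ to the left, and
$$
\sup e^{\beta x}|\cI\phi|\le C\beta^{-1}\sup e^{\beta x}|\phi|\qquad(\beta>0).
$$

Fix $j_0$ and put $[z]=\sum_{j\le j_0}\sup e^{\beta x}|(\sigma\partial_x)^jz|$. Differentiation in $x$ preserves the zero data. The commutator of $(\sigma\partial_x)^j$ with $\mu_i\partial_x$ is a combination of the operators $\sigma^{d-1}(\partial_x^d\mu_i)(\sigma\partial_x)^{j-d+1}$, $1\le d\le j$, whose coefficients are bounded. Hence
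$$
[\cI\phi]\le C_{h,T}\beta^{-1}\big([\phi]+[\cI\phi]\big),\qquad [\Gamma z]\le C_{h,T}[z].
$$
For $\beta$ large, independently of $\eps$, both $\cI$ and $\cI\Gamma$ have norm at most $\frac12$. The series $z=\sum_{d\ge0}(\cI\Gamma)^d\cI b$, which does not depend on $j_0$ or $\beta$, then converges to a solution with $[z]\le[b]$.

Because $\Gamma$ and $b$ have fixed compact support in $x\le0$, all terms of the series are supported in one interval $-C_{h,T}\le x\le0$. There the weight $e^{\beta x}$ is comparable to one. This gives the required bounds on the $x$-derivatives, and the equation gives those involving $t$-derivatives.
\end{proof}

Write $D=\partial_t+\xi_1\partial_x$, and fix an integer $n$ with $(1-2\gamma)(n+1)\ge4$.

\begin{lemma}\label{hilbert}
There are $F_k\in\cS^{2k-1}(H_+)$, $1\le k\le n$, such that $F^H=\M(U^E)+\sum_{k=1}^n\eps^kF_k$ has a microscopic residual
$$
R^H:=\eps DF^H-Q(F^H,F^H)\in\eps^4\cS^0(H_-).
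$$
Moreover $F^H-\M(U^E)\in\eps^{1-\gamma}\cS^0(H_+)$, and $F^H=\M(U_2)$ for $x\ge0$.
\end{lemma}

\begin{proof}
Put $F_0=\M(U^E)$. By \eqref{E} and \eqref{UE}, $DF_0$ is microscopic and belongs to $\cS^0(H_-)$. Suppose that $F_0,\dots,F_{k-1}$ are constructed and that $DF_{k-1}\in\cS^{2k-2}(H_-)$ is microscopic. Define
$$
G_k=\bL_{U^E}^{-1}\Big(DF_{k-1}-\sum_{0<i<k}Q(F_i,F_{k-i})\Big)\in\cS^{2k-2}(H_+).
$$
Lemma \ref{side} gives $z_k\in\cS^{2k-1}$ with $\partial_tz_k+\partial_x(A(U^E)z_k)=-\partial_xJG_k$. Then $F_k=\M'(U^E)z_k+G_k$ belongs to $\cS^{2k-1}(H_+)$ and satisfies
$$
\Pi DF_k=0,\qquad DF_{k-1}=\sum_{i+j=k}Q(F_i,F_j).
$$
This completes the induction, and it leaves
$$
R^H=\eps^{n+1}DF_n-\sum_{i,j\le n,\ i+j>n}\eps^{i+j}Q(F_i,F_j).
$$
Each term is microscopic and lies in $(\eps/\sigma^2)^{n+1}\cS^0(H_-)$. Likewise $\eps^kF_k\in\sigma(\eps/\sigma^2)^k\cS^0(H_+)$ for $k\ge1$. Since $\eps/\sigma^2=\eps^{1-2\gamma}$, the lemma follows.
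\end{proof}

\subsection{Shock Profile}

Let $\delta_S=|U_+-U_2|\le C\delta_0$. If $\delta_S<\sigma$, we replace $U_+$ by $U_2$, which changes $(\wt v,\wt u,\wt\theta)$ by $O(\sigma)$ uniformly. Thus we may assume that $\delta_S\ge\sigma$ or $\delta_S=0$. In the second case we take $\Phi=\M(U_2)$ below, and all terms due to the shock vanish.

\begin{lemma}[\cite{MZ,LY2,PZ}]\label{shock}
If $\delta_0$ is small, the equation $(\xi_1-s)\Phi'=Q(\Phi,\Phi)$ has a smooth $H_+$-valued solution $\Phi(\eta)$ with $\Phi(-\infty)=\M(U_2)$, $\Phi(+\infty)=\M(U_+)$ and
\begin{equation}\label{decay}
\big|\partial_\eta^k\big(\Phi-\Phi(\pm\infty)\big)\big|_+\le C_k\delta_S^{k+1}e^{-c_k\delta_S|\eta|},\qquad \pm\eta\ge0,\quad k\ge0.
\end{equation}
The function $\lambda_3(\Pi\Phi(\eta))$ is nonincreasing.
\end{lemma}

Such profiles were first constructed by Caflisch and Nicolaenko \cite{CN}. The bound \eqref{decay} is contained in \cite[Theorem 1.1]{MZ}. For the monotonicity, and the uniqueness of the small profile up to translation, see \cite{LY2} and \cite[Corollary 1.6]{PZ}.

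Put $U^S=\Pi\Phi$, $\bar c=\min\{c_0,c_1,c_2\}$, and
$$
\omega=-\frac{d}{d\eta}\lambda_3(U^S),\qquad \bo=\delta_S^2e^{-\bar c\delta_S|\eta|}.
$$
Then $0\le\omega\le C\bo$ and $\bo\le C\delta_0^2$.

\begin{lemma}\label{layer}
We have
\begin{equation}\label{direction}
|\Phi-\M(U^S)|_+\le C\bo,\qquad |(U^S)'+\omega r|\le C\delta_0\bo,
\end{equation}
and, for every $W\in H^1(\R;\R^5)$,
\begin{equation}\label{poincare}
\int\bo|W|^2d\eta\le C\int\big(\omega|W|^2+|W'|^2\big)d\eta .
\end{equation}
\end{lemma}

\begin{proof}
The function $G=\Phi-\M(U^S)$ is microscopic, $|G|_+\le C\delta_0$, and $\bL_{U^S}G=(\xi_1-s)\Phi'-Q(G,G)$. So $|G|_+\le C\bo+C\delta_0|G|_+$, which gives the first bound.

Differentiating the profile equation gives
$$
\bL_\star\Phi'=(\xi_1-s)\Phi''-2Q(\Phi-\M_\star,\Phi'),
$$
whence $|\bP_1\Phi'|_+\le C\delta_0\bo$. From $\Pi((\xi_1-s)\Phi')=0$ we get $(A_\star-s)(U^S)'=-J\bP_1\Phi'$. Therefore $(A_\star-\lambda_\star)(U^S)'=O(\delta_0\bo)$, and $(U^S)'$ is a multiple of $r$ up to $O(\delta_0\bo)$. Taking the scalar product with $\nabla\lambda_3(U^S)$ and using \eqref{r}, we find that the coefficient is $-\omega+O(\delta_0\bo)$. This proves \eqref{direction}.

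Integration of the second bound in \eqref{direction} shows that $\int\omega\ge c\delta_S$. Multiply the inequality
$$
|W(\eta)|^2\le2|W(\eta')|^2+2|\eta-\eta'|\,\|W'\|^2
$$
by $\bo(\eta)\omega(\eta')$ and integrate in both variables. Since $\int\bo$ and $\iint\bo(\eta)\bo(\eta')|\eta-\eta'|$ are at most $C\delta_S$, division by $\delta_S$ gives \eqref{poincare}.
\end{proof}

\subsection{Superposition of Waves}

Introduce the scaled variables $\tau=t/\eps\in[h/\eps,T/\eps]$ and $y=x/\eps$. From now on $\Phi,U^S,\omega,\bo$ are evaluated at $\eta=y-s\tau$. Define
$$
F=F^H+\Phi-\M(U_2),\qquad U=U^E+U^S-U_2,\qquad R=F_\tau+\xi_1F_y-Q(F,F).
$$

\begin{lemma}\label{super}
For small $\eps$, the residual $R$ is microscopic, and
\begin{gather}
|U-U_\star|+|F-\M_\star|_+\le C\delta_0,\label{s1}\\
|F-\M(U)|_++|U_\tau|+|U_y|\le C\bo+\sqrt\eps,\label{s2}\\
|U_y+\omega r|+|U_\tau-\lambda_\star\omega r|\le C\delta_0\bo+C_{h,T}\,\eps,\label{s3}\\
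|\partial_y^jF|_+\le C_{h,T},\qquad \int_{h/\eps}^{T/\eps}\|\partial_y^jR\|_-^2d\tau\le C_{h,T}\,\eps^6\qquad(j\ge0).\label{s4}
\end{gather}
\end{lemma}

\begin{proof}
Bilinearity and the profile equation give
$$
R=R^H-2Q\big(F^H-\M(U_2),\Phi-\M(U_2)\big),
$$
which is microscopic. The last term vanishes for $x\ge0$. For $x\le0$ we have $\eta\le-(|x|+ah)/\eps$. As $\delta_S\ge\sqrt\eps$ or $\delta_S=0$, it follows from \eqref{decay} that
\begin{equation}\label{tail}
|\partial_y^j(\Phi-\M(U_2))|_+\le Ce^{-c(|x|+h)/\sqrt\eps}\qquad(x\le0).
\end{equation}
The support of $R^H$ has area at most $C_{h,T}\eps^{-2}$ in the variables $(\tau,y)$, and $\partial_y=\eps\partial_x$ with $\eps\le\sigma$. So \eqref{s4} follows from Lemma \ref{hilbert}, \eqref{decay} and \eqref{tail}.

Next, \eqref{s3} and the bounds on $U_\tau,U_y$ in \eqref{s2} follow from \eqref{UE} and \eqref{direction}. Finally, by Taylor's formula,
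$$
|F-\M(U)|_+\le|F^H-\M(U^E)|_++|\Phi-\M(U^S)|_++C|U^E-U_2|\,|U^S-U_2|.
$$
The first term is at most $C_{h,T}\eps^{1-\gamma}=o(\sqrt\eps)$. The second is at most $C\bo$. The third vanishes for $x\ge0$ and is exponentially small by \eqref{tail}. This proves \eqref{s2}, and \eqref{s1} follows.
\end{proof}

\section{Proof of Main Result}

\subsection{Reformulation of the Problem}

We look for a solution of \eqref{B} of the form $f=F+g$, where
\begin{equation}\label{g}
g_\tau+\xi_1g_y=2Q(F,g)+Q(g,g)-R,\qquad g|_{\tau=h/\eps}=0.
\end{equation}
On the interval $[h/\eps,T/\eps]$ we use the norms
$$
\|g\|_{X^j}^2=\sum_{i\le j}\Big(\sup_\tau\|\partial_y^ig\|_0^2+\int\|\partial_y^ig\|_+^2d\tau\Big),\qquad
\|q\|_{Y^j}^2=\sum_{i\le j}\int\|\partial_y^iq\|_-^2d\tau .
$$
Elements of $X^j$ are required to be continuous in $\tau$ with values in $H^j(\R;H_0)$. Put $X^\infty=\bigcap_jX^j$ and $Y^\infty=\bigcap_jY^j$.

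\begin{theorem}\label{scaled}
If $\delta_0$ and then $\eps$ are small, \eqref{g} has a solution $g\in X^\infty$ with $\|g\|_{X^1}\le C_{h,T}\eps^2$.
\end{theorem}

We first check that this implies the main result.

\medskip
\begin{proof}[Proof of Theorem \ref{main}]
All $x$-derivatives of $f=F+g$ are continuous with values in $H_0$. This space embeds in $\bigcap_kL^1((1+|\xi|)^kd\xi)$, on which $Q$ and multiplication by $\xi_1$ are continuous. So \eqref{B} yields all time derivatives, and $f$ is smooth.

By Sobolev's inequality, $|g|_0\le C_{h,T}\eps^2$ everywhere. With \eqref{s2}, \eqref{decay} and Lemma \ref{rare}, this gives
\begin{equation}\label{euler}
\big|f-\M(\wt U+U^{CD}-U^{cd})\big|_0\le C_{h,T}\sigma+C\delta_Se^{-\bar c\delta_S|x-st|/\eps}.
\end{equation}
The last term is at most $C\eps/|x-st|$, and its integral in $x$ is at most $C\eps$.

It remains to change coordinates. Let $\wt m(t,x)$ be the Lagrangian coordinate of $\wt U$, with $\wt m(0,0)=0$. Let $m(t,x)$ be that of $f$, with $m(h,0)=\wt m(h,0)$. Both densities lie between $\rho_\star/2$ and $2\rho_\star$. Hence $(t,x)\mapsto(t,m)$ is a diffeomorphism of $[h,T]\times\R$, and it turns $f$ into a solution $f^{\eps,h}$ of \eqref{BL}.

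Integrate $d(m-\wt m)$ first along $x=0$ and then in $x$. By \eqref{euler}, and because $U^{CD}-U^{cd}$ has integral zero,
\begin{equation}\label{mass}
|m-\wt m|\le C_{h,T}\,\sigma(1+|x|)\qquad\text{for }|x-u_ct|\ge\ell .
\end{equation}
At the two edges of the contact layer, $|\wt m|\le2\rho_\star\ell\le h/4$. As $m$ increases with $x$, \eqref{mass} shows that $|m|<h$ throughout the layer.

Now let $(t,m)\in\Sigma_{h,T}$. The corresponding point $(t,x)$ is outside the layer, so $U^{CD}=U^{cd}$ there. Since $|x|\le C_{h,T}(1+|m|)$, we also have $|m-\wt m|\le C_{h,T}\sigma(1+|m|)$. For small $\eps$, no jump of $(\wt v,\wt u,\wt\theta)(t,\cdot)$ lies between $m$ and $\wt m$, and $|\wt m-s_3t|\ge h/2$. Thus $|x-st|\ge ch$, and the right side of \eqref{euler} is at most $C_{h,T}\sigma$.

The Riemann solution has Lipschitz constant $C/h$ away from its jumps and is constant for $\pm m\ge CT$. Its values at $(t,m)$ and $(t,\wt m)$ therefore differ by at most $C_{h,T}\sigma$. Since $\M(\wt U(t,x))$ is its Maxwellian at $(t,\wt m)$, we obtain \eqref{rate}.
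\end{proof}

\subsection{Energy Estimates}

Consider the linear problem
\begin{equation}\label{lin}
g_\tau+\xi_1g_y=2Q(F,g)+q,\qquad g|_{\tau=h/\eps}=0.
\end{equation}
For fixed $\eps$ and $q\in Y^\infty$, it has a unique solution $g=\cT q\in X^\infty$. To see this, write it as
$$
g_\tau+\xi_1g_y+\nu g=\mathcal Kg+2Q(F-\M_\star,g)+q.
$$
The inverse of the operator on the left is given by integration along characteristics, and pairing with $g$ shows that it is bounded from $Y^0$ to $X^0$. On a time interval of length $\tau_0$, the first two terms on the right have $Y^0$ norm at most $C(\sqrt{\tau_0}+\delta_0)\|g\|_{X^0}$. Iteration on successive short intervals gives the solution in $X^0$, and difference quotients in $y$ give its regularity.

The dependence on $\eps$ is controlled by the following estimate, which is proved in the Appendix.

\begin{proposition}\label{linear}
If $\delta_0$ and then $\eps$ are small, every microscopic $q\in Y^\infty$ satisfies
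$$
\|\cT q\|_{X^0}\le C_{h,T}\,\eps^{-1/2}\|q\|_{Y^0},\qquad \|\cT q\|_{X^1}\le C_{h,T}\,\eps^{-1}\|q\|_{Y^1}.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{scaled}]
By \eqref{Q} and the embedding $H^1(\R)\subset L^\infty(\R)$,
$$
\|Q(g,\hat g)\|_{Y^1}\le C\|g\|_{X^1}\|\hat g\|_{X^1}.
$$
Define $g_0=0$ and $g_{i+1}=\cT(Q(g_i,g_i)-R)\in X^\infty$. The sources are microscopic, so Proposition \ref{linear} and \eqref{s4} give
$$
\|g_{i+1}\|_{X^1}\le C_{h,T}\,\eps^{-1}\big(\|g_i\|_{X^1}^2+\eps^3\big).
$$
For small $\eps$ it follows that $\|g_i\|_{X^1}\le C_{h,T}\eps^2$ for all $i$, and that successive differences contract by a factor $C_{h,T}\eps\le\frac12$. The limit $g\in X^1$ solves \eqref{g}.

For $j\ge1$ we have $\partial_y^jg_{i+1}=\cT\big(2Q(g_i,\partial_y^jg_i)+q_{ij}\big)$. Here $q_{ij}$ is microscopic and involves only $\partial_y^jR$, derivatives of $F$, and derivatives of $g_i,g_{i+1}$ of order less than $j$. By induction on $j$, it is bounded in $Y^1$ uniformly in $i$, and
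$$
\|\partial_y^jg_{i+1}\|_{X^1}\le\tfrac12\|\partial_y^jg_i\|_{X^1}+C(j,\eps,h,T),
$$
with no new restriction on $\eps$. The iterates are thus bounded in every $X^j$, and by interpolation they converge in every $X^j$.
\end{proof}

\section{Appendix: Proof of Proposition \ref{linear}}

Steps 1 and 2 construct the multipliers. The parameters $\kappa$, $K$, $\Lambda$ chosen there depend only on $\M_\star$.

\medskip
\underline{Step 1. A symmetrizer adapted to the shock.}

\smallskip
For $\kappa>0$ and $U$ near $U_\star$, set
$$
S(U)=S_0(U)\Big[I+\kappa\big(\lambda_3(U)-\lambda_\star\big)\big(A(U)-\lambda_\star\big)\Big].
$$
Both $S$ and $SA$ are symmetric, and $S(U_\star)=I$. Let $\partial_r$ denote the derivative at $U_\star$ in the direction $r$. By \eqref{r},
\begin{equation}\label{sym}
\partial_r\big[S(A-\lambda_\star)\big]=\partial_r\big[S_0(A-\lambda_\star)\big]+\kappa(A_\star-\lambda_\star)^2 .
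\end{equation}
As $A_\star$ is symmetric, $(A_\star-\lambda_\star)^2$ is nonnegative with kernel $\R r$. On this kernel the first matrix on the right is positive, since
$$
r\cdot\partial_r\big[S_0(A-\lambda_\star)\big]r=r\cdot(\partial_rA)r=|r|^2\partial_r\lambda_3=|r|^2 .
$$
We can therefore fix $\kappa$ so large that the matrix \eqref{sym} is positive definite.

Now let $U=U(\tau,y)$ be as in Lemma \ref{super}. By \eqref{s1}, \eqref{s3} and the chain rule, $S_\tau+(SA)_y$ equals $-\omega$ times the matrix \eqref{sym}, up to an error of size $C\delta_0\bo+C_{h,T}\eps$. Hence
\begin{equation}\label{good1}
S_\tau+(SA)_y\le\big(-c\,\omega+C\delta_0\bo+C_{h,T}\,\eps\big)I .
\end{equation}

\medskip
\underline{Step 2. The dissipation.}

\smallskip
Define the viscosity matrix $B$ by $Bz=-J\psi_z$, where $\psi_z=\bL_\star^{-1}\bP_1(\xi_1\Pi^*z)$. Then
$$
z\cdot Bz=-\langle\bL_\star\psi_z,\psi_z\rangle\ge c|\psi_z|_+^2 .
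$$
If $z\ne0$ and $A_\star z=\lambda z$, then $\bP_1(\xi_1\Pi^*z)=(\xi_1-\lambda)\Pi^*z\ne0$. So $B$ is positive definite on each eigenspace of $A_\star$. Let $\pi_1,\pi_2,\pi_3$ be the orthogonal projections onto these eigenspaces, and put
$$
K=\sum_{i\ne j}\frac{\pi_iB\pi_j}{\lambda_j(U_\star)-\lambda_i(U_\star)},\qquad\text{so that}\qquad B-KA_\star+A_\star K=\sum_i\pi_iB\pi_i\ge cI .
$$
Define a bounded operator from $H_-$ to $\R^5$, smooth in $U$, by
$$
N(U)=J\bL_U^{-1}\bP_1+K\Pi .
$$
Applying $J$ to \eqref{mm} and using $\Pi\bL_U=0$, we obtain
\begin{equation}\label{flux}
Jg=A(U)\Pi g+N(U)\bL_Ug .
\end{equation}

Consider the following bounded quadratic form on $H_+$:
$$
\mathcal B_U(g)=\Pi g\cdot SN(\xi_1g)-Jg\cdot SNg .
$$
For $z\in\R^5$ we have
$$
\mathcal B_{U_\star}(\Pi^*z)=z\cdot(-B+KA_\star-A_\star K)z\le-c|z|^2 .
$$
By Young's inequality, $\mathcal B_{U_\star}(g)\le-c|\Pi g|^2+C|\bP_1g|_+^2$ for all $g\in H_+$. In view of \eqref{L}, we can fix $\Lambda$ so large that
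$$
\mathcal B_{U_\star}(g)+\Lambda\langle\bL_\star g,g\rangle\le-c|g|_+^2,
$$
and that $\frac12|W|^2+W\cdot N(U_\star)g+\frac\Lambda2|g|_0^2$ is comparable to $|W|^2+|g|_0^2$ on $\R^5\times H_0$. Both properties persist under small perturbations. By \eqref{s1} and \eqref{Q}, if $\delta_0$ is small, then at every point $(\tau,y)$
\begin{equation}\label{good2}
\mathcal B_U(g)+\Lambda\langle2Q(F,g),g\rangle\le-c|g|_+^2,
\end{equation}
and the functional
$$
E=\int\Big(\frac12W\cdot SW+W\cdot SNg+\frac\Lambda2|g|_0^2\Big)dy
$$
is comparable to $\|W\|^2+\|g\|_0^2$.

\medskip
\underline{Step 3. The energy identity.}

\smallskip
Let $g=\cT q$ and $W=-\int_{h/\eps}^\tau Jg\,d\tau'$. Then $W(\tau,\cdot)\in H^j(\R)$ for all $j$. Since $q$ is microscopic, \eqref{lin} gives $(\Pi g)_\tau+(Jg)_y=0$. Hence $W$ is the anti-derivative of the fluid part of $g$:
$$
W_y=\Pi g,\qquad W_\tau=-Jg .
$$
Write \eqref{lin} as $g_\tau+\xi_1g_y=\bL_Ug+\hat q$, with $\hat q=2Q(F-\M(U),g)+q$. Then \eqref{flux} becomes
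$$
W_\tau+AW_y+N(g_\tau+\xi_1g_y)=N\hat q .
$$
Take the scalar product of this equation with $SW$, pair \eqref{lin} with $\Lambda g$, add, and integrate in $y$. In the term containing $g_\tau+\xi_1g_y$, move the derivatives onto $W$ and $SN$. This is legitimate because $g\in X^\infty$ and $g_\tau\in Y^\infty$. The derivatives that fall on $W$ produce $\mathcal B_U(g)$, and we get
\begin{equation}\label{identity}
\begin{aligned}
\frac{dE}{d\tau}={}&\int\Big\{\frac12W\cdot\big(S_\tau+(SA)_y\big)W+\mathcal B_U(g)+\Lambda\langle2Q(F,g),g\rangle\Big\}dy\\
&+\int\Big\{W\cdot\big[(SN)_\tau g+(SN)_y(\xi_1g)+SN\hat q\,\big]+\Lambda\langle q,g\rangle\Big\}dy .
\end{aligned}
\end{equation}

The first line is controlled by \eqref{good1} and \eqref{good2}. By \eqref{s2} and \eqref{Q}, the integrand of the second line is at most
$$
C(\bo+\sqrt\eps)|W|\,|g|_++C\big(|W|+|g|_+\big)|q|_- .
$$
Since $\bo\le C\delta_0^2$, we have $\bo|W||g|_+\le\delta_0\bo|W|^2+C\delta_0|g|_+^2$. Also $|W||q|_-\le\eps|W|^2+\eps^{-1}|q|_-^2$. Applying Young's inequality to the two remaining products, we arrive at
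$$
\frac{dE}{d\tau}+c\int\big(\omega|W|^2+|g|_+^2\big)dy\le C\delta_0\int\big(\bo|W|^2+|g|_+^2\big)dy+C_{h,T}\,\eps\|W\|^2+C\eps^{-1}\|q\|_-^2 .
$$
By \eqref{poincare} and $|W_y|\le|g|_+$, the first term on the right is absorbed by the left side when $\delta_0$ is small. This condition involves only $c$ and $C$, so $\delta_0$ does not depend on $\gamma$, $h$ or $T$. Thus
$$
\frac{dE}{d\tau}+c\|g\|_+^2\le C_{h,T}\,\eps E+C\eps^{-1}\|q\|_-^2 .
$$
Initially $E=0$, and the time interval has length less than $T/\eps$. Gronwall's inequality gives the first estimate of the proposition.

\medskip
\underline{Step 4. The derivative.}

\smallskip
Differentiating \eqref{lin} gives $g_y=\cT\big(q_y+2Q(F_y,g)\big)$, and this source is again microscopic. Applying the first estimate twice and using \eqref{s4}, we find
$$
\|g_y\|_{X^0}\le C_{h,T}\,\eps^{-1/2}\big(\|q_y\|_{Y^0}+\|g\|_{X^0}\big)\le C_{h,T}\,\eps^{-1}\|q\|_{Y^1}.
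$$
This proves Proposition \ref{linear}, and with it Theorem \ref{main}.\hfill$\Box$

\end{document}
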